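# Optimal linear precoding in vector Gaussian channels with finite constellations is either trivial or uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest mutual information attainable by linear precoding over a vector Gaussian channel is studied for independent symbols drawn from a given constellation, with precoders that may span any number of channel uses. If the singular values of the channel are all equal, precoding is useless and the optimum has a scalar formula. For every other channel and every power, it is proved that no algorithm can approximate the optimum to a prescribed accuracy from the list of constellation points. In particular, no computable extension of mercury/waterfilling gives this optimum, even with two transmit antennas. The proof rests on an expansion of the mutual information around Gaussian signaling that is uniform in the dimension and in the precoder. This expansion also gives the second-order loss of the best precoder, and shows that random rotations can be strictly suboptimal.

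## I. Introduction and motivation

A practical transmitter draws its symbols from a finite constellation and adapts to the channel through a linear precoder. The best rate of this architecture is the benchmark for precoder design, and a formula for it would play the role that waterfilling plays for Gaussian inputs.

Much is known about parts of this problem. The relation between mutual information and minimum mean square error (MMSE) [3] led to the mercury/waterfilling power allocation for parallel channels [4] and to optimality conditions for general precoders [5]. Payaró and Palomar [1] computed the Hessian of the mutual information with the aim of certifying global optimality. They proved concavity in the squared singular values of a precoder that diagonalizes the channel. In [2] they determined the optimal left singular vectors and singular values, and left the right singular vectors as an open problem. They also proved NP-hardness of a minimum-distance surrogate, noting that this does not settle the complexity of the mutual information problem.

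Later work has produced iterative algorithms [6] and structured rotations [7]. For large systems, attention has turned to random rotations, whose rate is described by single-letter replica formulas [8]–[10]. It is natural to hope that the optimum itself has such a formula, or can at least be approached by computable upper bounds.

In this paper we show that neither is possible, and we identify exactly the channels for which they fail. Fix a channel and a power, and let the precoder act over arbitrarily many channel uses. *Unless all singular values of the channel are equal, the optimal rate is not a computable function of the constellation* (Theorem 3). This holds for equiprobable subsets of square QAM grids. It includes the sum capacity of overloaded synchronous CDMA with optimized signatures, at every rational load above one.

The proof has two parts. First, for nearly Gaussian inputs, the choice of the right singular vectors becomes an energy minimization over Hermitian matrices with a given spectrum (Theorem 1). Hermite perturbations of Gaussian inputs were used in information theory in [11]; here the error must be controlled uniformly in the dimension and the precoder. Second, we design potentials whose lowest energies encode a Turing machine (Theorem 2). The source of undecidability is the theorem on subgroup tests of Bowen, Chapman, Lubotzky and Vidick [12], [13].

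Uncomputability of capacity is known for finite-state channels [14], [15] and, recently, for quantum channels [16] and Gaussian networks [17]. The closest in method is [16], which also starts from tests on finite permutations. In those results the machine is built into the channel or the network. Here the channel is a fixed, memoryless, single-user Gaussian channel, and only a scalar constellation varies.

The constellations in our proof are large and irregular, and the accuracy is part of the input. The theorem therefore makes no claim about an individual constellation such as QPSK.

Section II gives the model and the known results we use. Section III treats nearly Gaussian signaling, and Section IV contains the negative results. The remaining proofs are in the appendices.

*Notation:* The conjugate transpose is $A^\dagger$, the Frobenius norm is $\|A\|_F$, $[k]=\{1,\dots,k\}$, and $x_+=\max(x,0)$. Logarithms are natural, and $W_2$ is the quadratic Wasserstein distance. A number is *computable* if an algorithm approximates it to any requested accuracy. A function is computable if a single algorithm does so for all of its arguments.

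## II. Signal model

### A. Linear precoding capacity

Let $H\neq0$ be a complex matrix with $r$ columns, and let $\sigma_1\ge\dots\ge\sigma_r\ge0$ be the eigenvalues of $H^\dagger H$. Over $N$ channel uses, with $n=rN$, the output is
$$y=(I_N\otimes H)Ps+z. \tag{1}$$
Here $P\in\mathbb C^{n\times n}$ is the precoder and $z\sim\mathcal{CN}(0,I)$. The entries of $s$ are independent copies of a complex variable $X$ with zero mean and unit variance. For $\rho>0$, define
$$C(X,H,\rho)=\sup_{N\ge1}\ \frac1N\max_{\operatorname{Tr}PP^\dagger\le N\rho}I(s;y). \tag{2}$$
The mutual information depends on $H$ and $P$ only through $W=P^\dagger(I_N\otimes H^\dagger H)P$. We may therefore take $H=\operatorname{Diag}(\sqrt{\sigma_1},\dots,\sqrt{\sigma_r})$.

A *constellation* is a finite set $\mathcal X\subset\mathbb Z[\mathrm i]$ with at least two points and zero sum. We write $X_{\mathcal X}$ for a uniform point of $\mathcal X$, scaled to unit variance.

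### B. Two cases with a known solution

For Gaussian $X$, (2) is the waterfilling capacity $C_G=\sum_i\log(1+w_i^\star)$. Here $w_i^\star=(\nu\sigma_i-1)_+$, and $\nu$ is fixed by $\sum_{\sigma_i>0}w_i^\star/\sigma_i=\rho$. We call
$$\mathbf t=(t_1,\dots,t_r),\qquad t_i=w_i^\star/(1+w_i^\star),$$
the *waterfilling vector*.

Next, let $X$ be arbitrary and $\sigma_1=\sigma_r$. Write $I_X(a)$ for the mutual information of the scalar channel at SNR $a$. Independence of the symbols gives
$$I(s;y)\le\sum_iI\big(s_i;y\mid(s_j)_{j\ne i}\big)=\sum_iI_X(W_{ii}).$$
Since $I_X$ is increasing and concave [1], a multiple of the identity is an optimal precoder, and
$$C(X,H,\rho)=r\,I_X(\sigma_1\rho/r). \tag{3}$$

### C. A prior result on finite permutations

A *test* consists of a finite set $\Lambda$ of letters, a finite set $\mathcal K$ of words in the free group on $\Lambda$, and a family $\mathcal A$ of subsets of $\mathcal K$. When the free group acts on a nonempty finite set, a point $x$ *passes* if $\{w\in\mathcal K:x\cdot w=x\}\in\mathcal A$.

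**Fact 1** ([12], [13]). An algorithm turns each Turing machine into a test with the following properties. If the machine halts, there is a finite action in which every point passes. If it does not halt, there is $c>0$ such that in every finite action at least a fraction $c$ of the points fail.

This is the main theorem of [13] composed with the reduction from tailored games to subgroup tests in [12]. The tests there have finitely many challenges. We merge them by requiring that every challenge of positive probability be passed.

## III. Nearly Gaussian signaling

### A. Potentials and energies

Let $\gamma$ be the density of $\mathcal{CN}(0,1)$. A *perturbation* is a real function $g\in L^2(\gamma)$ orthogonal to all polynomials in $x,\bar x$ of degree at most two. It is *$K$-regular* if it is $C^2$ and its values, gradient and Hessian are bounded in norm by $K$. In that case, for $0<\varepsilon\le1/(2K)$, the density $(1+\varepsilon g)\gamma$ defines an input $X_\varepsilon$ with zero mean and unit variance.

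Expand $g=\sum\hat g_{pq}H_{pq}$ in the orthonormal complex Hermite polynomials, for which $\overline{H_{pq}}=H_{qp}$. Let $G,G'$ be jointly proper standard Gaussians with $\mathsf E\,G\overline{G'}=z$. The *potential* of $g$ is
$$\Psi_g(z)=\mathsf E\,g(G)g(G')=\sum_{p+q\ge3}|\hat g_{pq}|^2z^p\bar z^q,\qquad|z|\le1. \tag{4}$$
It is real, invariant under conjugation, and convex on $[0,1]$. It satisfies $|\Psi_g(z)|\le\|g\|^2|z|^3$.

A *polynomial potential* is a finite sum $\sum_{p+q\ge3}a_{pq}z^p\bar z^q$ with computable coefficients $a_{pq}=a_{qp}\ge0$. It equals $\Psi_g$ for $g=\sum\sqrt{a_{pq}}H_{pq}$.

For an $n\times n$ matrix $0\le T<I$, define the *energy*
$$E_\Psi(T)=\frac1n\sum_{i,j}\Psi(T_{ij}).$$
Let $\mathcal E(\Psi,\mathbf t)$ be its infimum over all $N$ and all Hermitian $T$ whose eigenvalues are $t_1,\dots,t_r$, each repeated $N$ times.

### B. Expansion of the mutual information and of the capacity

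**Lemma 1** (Expansion for an arbitrary matrix). Let $g$ be $K$-regular, and let $s$ have independent entries distributed as $X_\varepsilon$. For any $A\in\mathbb C^{n\times n}$, put $W=A^\dagger A$ and $T=W(I+W)^{-1}$. Then
$$\Big|I(s;As+z)-\log\det(I+W)+\frac{n\varepsilon^2}2E_{\Psi_g}(T)\Big|\le12\,nK^3\varepsilon^3. \tag{5}$$
Moreover, for any two perturbations $g,g'$, regular or not,
$$\Big|E_{\Psi_g}(T)^{1/2}-E_{\Psi_{g'}}(T)^{1/2}\Big|\le\|g-g'\|_{L^2(\gamma)}. \tag{6}$$

*Proof:* See Appendix A. ∎

**Theorem 1** (Second-order loss of the best precoder). For every $H$ and $\rho$, every $K$-regular $g$, and $0<\varepsilon\le1/(2K)$,
$$\Big|C(X_\varepsilon,H,\rho)-C_G+\frac{r\varepsilon^2}2\,\mathcal E(\Psi_g,\mathbf t)\Big|\le13\,rK^3\varepsilon^3. \tag{7}$$

*Proof:* Every $T$ in the definition of $\mathcal E$ is produced by the waterfilling precoder with suitable right singular vectors. Hence (5) gives the lower bound on $C$.

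For the upper bound, take any feasible $P$. List in decreasing order the eigenvalues $w_i$ of $W$, and put $t_i'=w_i/(1+w_i)$. Repeat each $\sigma_i$ and $t_i$ $N$ times. If $\sigma_i=0$ then $w_i=0$, and we omit those indices. Von Neumann's trace inequality gives $\sum w_i/\sigma_i\le\operatorname{Tr}PP^\dagger\le N\rho$ (see also [2]). Therefore
$$\log\det(I+W)\le\sum_ik_i(t_i')+\frac{N\rho}\nu,\qquad k_i(x)=-\log(1-x)-\frac{x}{(1-x)\nu\sigma_i}.$$
At $t_i'=t_i$ the right side equals $NC_G$. Since
$$k_i'(x)=\frac{1-(\nu\sigma_i)^{-1}-x}{(1-x)^2},\qquad t_i=\big(1-(\nu\sigma_i)^{-1}\big)_+,$$
we have $k_i(t_i)-k_i(x)\ge(x-t_i)^2/2$ on $[0,1)$. With $\Delta^2=\sum_i(t_i'-t_i)^2$, it follows that
$$\log\det(I+W)\le NC_G-\Delta^2/2.$$

Let $T^\star$ have the eigenvectors of $T$ and the eigenvalues $t_i$, so that $\|T-T^\star\|_F=\Delta$. The Hermite expansion of the Dirichlet form gives $\sum(p+q)|\hat g_{pq}|^2\le K^2$. Thus
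$$|\Psi_g(z)-\Psi_g(z')|\le K^2(|z|+|z'|)\,|z-z'|,$$
and by Cauchy–Schwarz, $nE_{\Psi_g}(T)\ge n\mathcal E-2K^2\sqrt n\,\Delta$. Now (5) yields
$$I(s;y)\le NC_G-\frac{n\varepsilon^2}2\mathcal E+\Big(\varepsilon^2K^2\sqrt n\,\Delta-\frac{\Delta^2}2\Big)+12\,nK^3\varepsilon^3.$$
The term in parentheses is at most $nK^4\varepsilon^4/2\le nK^3\varepsilon^3$. ∎

### C. Two antennas and even perturbations

In the following case the minimization over matrices reduces to a scalar problem.

**Corollary 1** (Optimality of orthogonal designs). Let $r=2$, $\bar t=(t_1+t_2)/2$ and $d=(t_1-t_2)/2$. If $g(-x)=g(x)$, then
$$\mathcal E(\Psi_g,\mathbf t)=\Psi_g(\bar t)+\inf\Big\{\sum_{a=1}^L\Psi_g(z_a):\ L\ge1,\ \sum_{a=1}^L|z_a|^2=d^2\Big\}. \tag{8}$$

*Proof:* Since $(T-\bar tI)^2=d^2I$, the off-diagonal entries of each row satisfy $\sum_j|T_{ij}|^2\le d^2$. Any slack can be filled with many small numbers at negligible cost, because $\Psi_g(z)=O(|z|^3)$. Convexity on the diagonal then gives the lower bound.

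Conversely, take the standard anticommuting construction
$$T=\bar tI+\sum_{a=1}^L\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(a-1)}\otimes\begin{pmatrix}0&z_a\\\bar z_a&0\end{pmatrix}\otimes I_2^{\otimes(L-a)}.$$
It has eigenvalues $\bar t\pm d$ with equal multiplicities. For each $a$, every row contains one entry $\pm z_a$ or $\pm\bar z_a$. Since $\Psi_g$ is even, these four values have the same potential. ∎

*Remark 1:* If the largest off-diagonal entry of $T$ tends to zero, as it does for Haar-distributed rotations, the limiting energy is at least $\Psi_g(\bar t)$. For $g=H_{40}+H_{04}$ we have $\Psi_g=2\operatorname{Re}z^4$. A single $2\times2$ block with $z_1=de^{\mathrm i\pi/4}$ then attains $\mathcal E=\Psi_g(\bar t)-2d^4$. By (6), the gap persists for nearby regular perturbations. Thus Haar rotations can be strictly suboptimal even for inputs with all the symmetries of the square.

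## IV. General negative results

We now show that, without the symmetry used in Corollary 1, the energy minimization can encode arbitrary computations.

### A. Orthogonal matrices with prescribed entries

**Lemma 2** (Encoding of a Turing machine). From a Turing machine one can compute an integer $k$ and a finite set $\mathcal H\ni0$ of real trigonometric polynomials in $\theta\in\mathbb R^k$, with algebraic coefficients, such that the following hold.

1. If the machine halts, some square matrix $U(\theta)$ with entries in $\mathcal H$ is orthogonal for all $\theta$.
2. Suppose that there is a sequence of $n\times n$ matrices $U(\theta)$ with entries in $\mathcal H$ and a bounded number of nonzero entries in each row and column. If all but $o(n)$ entries of $UU^{\mathsf T}-I$ vanish identically, then the machine halts.

*Proof:* Combine Fact 1 with Lemmas C.1 and D.1. ∎

Here and below, $o(n)$ denotes a quantity whose ratio to $n$ tends to zero along the sequence. The size $n$ itself need not grow.

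### B. The minimal energy

**Theorem 2** (Uncomputability of the minimal energy). Let $1\le m<r$, and let $t\in(0,1)$ be rational. Let $\mathbf t$ have $m$ entries equal to $t$ and the others equal to zero. Then $\Psi\mapsto\mathcal E(\Psi,\mathbf t)$ is not computable on polynomial potentials.

*Proof:* From a Turing machine we compute potentials $\Psi_\lambda$ and numbers $e_\lambda$, for integers $\lambda\ge\lambda_0$, such that
$$\text{the machine halts}\iff\mathcal E(\Psi_\lambda,\mathbf t)\le e_\lambda\ \text{ for all }\lambda\ge\lambda_0. \tag{9}$$
This suffices. If $\mathcal E$ were computable, a search for a strict violation of the right side would enumerate the machines that do not halt, which is impossible.

*Step 1: the allowed entries.* Put $\delta=m/r$ and $\beta=\min(\delta,1-\delta)$. Let $Q$ be an $r\times r$ circulant orthogonal projection of rank $2\beta r$. Its entries are algebraic, and its diagonal is $2\beta$. The matrix with entries $Q_{ab}(\psi)=Q_{ab}e^{\mathrm i(a-b)\psi}$ is also a projection.

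Take $\mathcal H$ from Lemma 2, and write $\omega=(\theta,\varphi,\psi)$. Let $\mathcal G$ consist of the nonzero functions of the following forms, where $h\in\mathcal H$ and $a\ne b$:
$$\text{principal:}\quad\beta e^{\pm\mathrm i\varphi}h(\theta);\qquad\qquad\text{auxiliary:}\quad\tfrac12Q_{ab}(\psi)e^{\pm\mathrm i\varphi}h(\theta),\quad\tfrac12Q_{ab}(\psi).$$
The set $\mathcal G$ is closed under conjugation, and none of its members is real-valued.

Let the coordinates of $\omega^\star$ be the square roots of the first $k+2$ primes. They are linearly independent over $\mathbb Q$. By the Lindemann–Weierstrass theorem [18], no nonzero trigonometric polynomial with algebraic coefficients vanishes at $\omega^\star$. We use two consequences.

- The members of $\mathcal G$ take distinct nonreal values at $\omega^\star$.
- **(T)** Suppose that a sequence of matrices has entries in a fixed finite set of such trigonometric polynomials, and has squared Frobenius norm $o(n)$ at $\omega^\star$. Then all but $o(n)$ entries vanish identically. In particular, the squared norm is $o(n)$ uniformly in $\omega$.

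Put $\tilde t=t$ if $\delta\le1/2$, and $\tilde t=-t$ otherwise. Let $S=\{\tilde t\,G(\omega^\star):G\in\mathcal G\}$.

*Step 2: the potentials.* The polynomial $\prod_{s\in S}(1-z/s)$ has real coefficients and is positive on $[0,\infty)$. By Pólya's theorem [19], for all large $M$ every coefficient of
$$f(z)=(1+z/2)^M\prod_{s\in S}(1-z/s)$$
is strictly positive. Such an $M$ can be found by search.

Let $u$ be the polynomial of degree at most $|S|$ with $u(0)=0$ that equals $-1$ at the principal points of $S$ and $0$ at the auxiliary points. Its coefficients are real. Define
$$\Phi_\lambda(z)=\lambda|zf(z)|^2+|z|^2\operatorname{Re}u(z),\qquad\Psi_\lambda(z)=\Phi_\lambda(z)-\lambda|z|^2.$$
Since $f(0)=1$ and $\deg u\le\deg f$, we can compute $\lambda_0\ge1$ such that $\Psi_\lambda$ is a polynomial potential for all $\lambda\ge\lambda_0$. Set
$$e_\lambda=\Phi_\lambda(\delta t)-\lambda\delta t^2-\beta^2t^2.$$

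Every matrix $T$ in the definition of $\mathcal E$ has $\operatorname{Tr}T=n\delta t$ and $\|T\|_F^2=n\delta t^2$. Convexity of $\Psi_\lambda$ on $[0,1]$ therefore gives
$$n\big(E_{\Psi_\lambda}(T)-e_\lambda\big)\ge n\beta^2t^2+\lambda\sum_i(T_{ii}-\delta t)^2+\sum_{i\ne j}\Phi_\lambda(T_{ij}), \tag{10}$$
with equality when the diagonal is constant.

*Step 3: a halting machine.* Take $U$ from part 1 of Lemma 2. At $\omega=\omega^\star$, form
$$J=\begin{pmatrix}0&e^{\mathrm i\varphi}U\\e^{-\mathrm i\varphi}U^{\mathsf T}&0\end{pmatrix},\qquad\Pi=\tfrac12(I+J)\otimes Q(\psi).$$
Since $J^2=I$, the matrix $\Pi$ is a projection with constant diagonal $\beta$.

Let $T=t\Pi$ if $\delta\le1/2$, and $T=t(I-\Pi)$ otherwise. Then $T$ has the required spectrum and constant diagonal, and its off-diagonal entries lie in $S\cup\{0\}$. Its principal entries form the matrix $\tilde t\beta J\otimes I_r$, whose squared norm is $n\beta^2t^2$. The right side of (10) is thus zero, and $E_{\Psi_\lambda}(T)=e_\lambda$ for every $\lambda$.

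*Step 4: rounding.* Conversely, assume the right side of (9). For each $\lambda$, choose $T$ with energy at most $e_\lambda+1/\lambda$, and let $\lambda\to\infty$. The polynomial $u$ is bounded on the unit disc, and $\|T\|_F^2\le n$. Hence (10) implies
$$\sum_i(T_{ii}-\delta t)^2+\sum_{i\ne j}|T_{ij}f(T_{ij})|^2=o(n), \tag{11}$$
$$\sum_{i\ne j}|T_{ij}|^2\operatorname{Re}u(T_{ij})\le-n\beta^2t^2+o(n). \tag{12}$$

Form a Hermitian matrix $\tilde T$ with diagonal $\delta t$ by moving each off-diagonal entry of $T$ to a nearest point of $S\cup\{0\}$. The zeros of $zf(z)$ in the closed unit disc are simple and belong to $S\cup\{0\}$. On that disc, therefore, $|zf(z)|\ge c\operatorname{dist}(z,S\cup\{0\})$ for some $c>0$. By (11),
$$\|T-\tilde T\|_F^2=o(n).$$

If $i\neq j$ and $\tilde T_{ij}\ne0$, then $|T_{ij}|\ge\frac12\min_{s\in S}|s|$. The rows of $T$ have norm at most one, so $\tilde T$ has a bounded number of nonzero entries per row.

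On bounded sets, $|z|^2\operatorname{Re}u(z)$ changes by $O\big((|z|+|z'|)|z-z'|\big)$ between $z$ and $z'$. By Cauchy–Schwarz, (12) also holds for $\tilde T$. That is, the principal entries of $\tilde T$ have total squared modulus at least $n\beta^2t^2-o(n)$.

*Step 5: recovering an orthogonal matrix.* Let $F(\omega)$ have diagonal $\beta$, and let its off-diagonal entries be the members of $\mathcal G\cup\{0\}$ determined by $\tilde tF_{ij}(\omega^\star)=\tilde T_{ij}$. For all real $\omega$, this matrix is Hermitian and has uniformly bounded operator norm.

The matrix $F(\omega^\star)$ is within $o(\sqrt n)$ in Frobenius norm of the projection $T/t$ if $\delta\le1/2$, and of $I-T/t$ otherwise. Thus $\|F^2-F\|_F^2=o(n)$ at $\omega^\star$. The entries of $F^2-F$ range over a fixed finite set of trigonometric polynomials. By (T), the same estimate holds uniformly in $\omega$. Since $|x|\le|x^2-x|$ for $x<0$, every $F(\omega)$ is within $o(\sqrt n)$ of the positive semidefinite cone.

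The distance to this cone is convex, so the same is true of the average of $F$ over $\psi\in[0,2\pi]$. Averaging removes exactly the auxiliary entries. It leaves $\beta(I+Y(\theta,\varphi))$, where the entries of $Y$ have the form $e^{\pm\mathrm i\varphi}h(\theta)$.

Now $Y(\theta,\varphi+\pi)=-Y(\theta,\varphi)$, so both $I+Y$ and $I-Y$ are within $o(\sqrt n)$ of the cone. The eigenvalues $y_i$ of $Y(\theta^\star,\varphi^\star)$ are bounded, and they satisfy
$$\sum_i(|y_i|-1)_+^2=o(n),\qquad\sum_iy_i^2\ge n-o(n).$$
The second relation comes from Step 4. The first gives $\sum_i(y_i^2-1)_+=o(n)$, and the second then gives $\sum_i|y_i^2-1|=o(n)$. Hence $\|Y^2-I\|_F^2=o(n)$ at $\omega^\star$.

By (T), all but $o(n)$ entries of $Y^2-I$ vanish identically. The real symmetric matrices $U(\theta)=Y(\theta,0)$ therefore satisfy the hypothesis of part 2 of Lemma 2, and the machine halts. This proves (9). ∎

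### C. The linear precoding capacity

The next lemma transfers Theorem 2 to finite constellations.

**Lemma 3** (From capacity to energy). Let $H$ and $0<\rho'<\rho$ be computable, and let $\mathbf t$ be the waterfilling vector at power $\rho'$. If $\mathcal X\mapsto C(X_{\mathcal X},H,\rho)$ is computable, then $\Psi\mapsto\mathcal E(\Psi,\mathbf t)$ is computable on polynomial potentials.

*Proof:* See Appendix B. ∎

**Theorem 3** (Dichotomy for linear precoding). Fix a channel $H\ne0$ and a power $\rho>0$, both computable.

1. If $\sigma_1=\sigma_r$, then $C(X_{\mathcal X},H,\rho)=rI_{X_{\mathcal X}}(\sigma_1\rho/r)$, which is computable.
2. If $\sigma_1>\sigma_r$, there is no algorithm that, given a constellation $\mathcal X$ and a rational $\eta>0$, returns $C(X_{\mathcal X},H,\rho)$ to within $\eta$.

*Proof:* Part 1 is (3). For part 2, let $m<r$ be the multiplicity of $\sigma_1$. Choose a rational $w>0$ so small that
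$$\rho'=mw/\sigma_1<\rho,\qquad(1+w)\sigma_{m+1}\le\sigma_1.$$
At power $\rho'$, waterfilling uses only the $m$ strongest modes. The waterfilling vector has $m$ entries equal to $w/(1+w)$, and its other entries are zero. An algorithm as in part 2 would, by Lemma 3, contradict Theorem 2. ∎

**Corollary 2** (No computable block length or converse). Under the hypotheses of part 2, no algorithm does either of the following for all constellations.

1. Given $\eta$, find a block length at which some precoder comes within $\eta$ of $C$.
2. Enumerate rational upper bounds whose infimum is $C$.

*Proof:* For fixed $N$, the maximum in (2) is the maximum of a computable continuous function over a ball with computable radius. It is therefore computable. After division by $N$, these maxima are lower bounds with supremum $C$. Either algorithm would then allow $C$ to be computed. ∎

*Remark 2:* Theorem 3 applies to any proposed formula that can be evaluated to arbitrary accuracy from the constellation. This includes optimizations, over computable compact parameter ranges, of computable continuous expressions in the scalar mutual information and MMSE. On each channel with unequal singular values, such a formula is wrong for some constellation.

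*Remark 3:* For $H=[\,I_m\ \ 0\,]$ with $m<r$, model (1) is a synchronous CDMA system with $rN$ users, $mN$ chips, optimized signatures and a total power constraint. Its sum capacity is thus uncomputable at every rational load $r/m>1$ and every computable SNR.

### D. Summary of results

| Signaling | Channel | Linear precoding capacity |
|---|---|---|
| Gaussian | arbitrary | waterfilling |
| arbitrary | equal singular values | scalar formula (3) |
| nearly Gaussian | arbitrary | $C_G-\frac{r\varepsilon^2}{2}\mathcal E+O(\varepsilon^3)$ (Theorem 1) |
| nearly Gaussian, even | $r=2$ | $\mathcal E$ given by (8) (Corollary 1) |
| finite constellations | unequal singular values | not computable (Theorem 3) |

## Appendix

### A. Proof of Lemma 1

We use real coordinates $\xi_i=\sqrt2(\operatorname{Re}s_i,\operatorname{Im}s_i)$, in which the bounds on $g$ remain valid. Let $\mathsf Q$ be the standard Gaussian law of $\xi$. Let $\mathsf P$ be the true law, whose density with respect to $\mathsf Q$ is $L=\prod_i(1+\varepsilon g(\xi_i))$. Bounding relative entropy by $\chi^2$ in each factor gives
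$$D(\mathsf P\|\mathsf Q)\le nK^2\varepsilon^2. \tag{13}$$

Let $B$ be the real form of $(I+AA^\dagger)^{-1/2}A$. Then $\|B\|<1$, and $B^{\mathsf T}B$ is the real form of $T$. For $0<u\le1$, let $\zeta_u$ be $uB\xi$ plus independent Gaussian noise of covariance $I-u^2BB^{\mathsf T}$.

The vector $\zeta_1$ is the whitened output. The vector $\zeta_u$ has the law of its Ornstein–Uhlenbeck evolution at time $-\log u$. Under $\mathsf Q$, each $\zeta_u$ is standard Gaussian, and
$$\xi\mid\zeta_u\sim\mathcal N\big(uB^{\mathsf T}\zeta_u,\ I-u^2B^{\mathsf T}B\big). \tag{14}$$

The input has zero mean and identity covariance. Together with De Bruijn's identity [20], this gives
$$\log\det(I+W)-I(s;As+z)=D(\mathsf P_{\zeta_1}\|\mathsf Q_{\zeta_1})=\int_0^1J_u\,\frac{du}u. \tag{15}$$
Here $J_u=\mathsf E_{\mathsf P}|\nabla\log\ell_u(\zeta_u)|^2$, and $\ell_u=\mathsf E_{\mathsf Q}[L\mid\zeta_u]$. Differentiating through (14),
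$$\nabla\log\ell_u=uB\,\mathsf E_{\mathsf P}[\nabla\log L\mid\zeta_u].$$

Put $v=\nabla\sum_ig(\xi_i)$ and $\mu_u(\zeta_u)=\mathsf E_{\mathsf Q}[v\mid\zeta_u]$. Both functions are $K$-Lipschitz and bounded in norm by $K\sqrt n$. We claim that
$$\begin{aligned}
|\nabla\log L-\varepsilon v|&\le2K^2\varepsilon^2\sqrt n,\\
\big\|\mathsf E_{\mathsf P}[v\mid\zeta_u]-\mu_u\big\|_{L^2(\mathsf P)}&\le\sqrt2K^2\varepsilon\sqrt n,\\
\big|\,\|B\mu_u\|_{L^2(\mathsf P)}-\|B\mu_u\|_{L^2(\mathsf Q)}\big|&\le\sqrt2K^2\varepsilon\sqrt n.
\end{aligned}$$
The first estimate follows from $\varepsilon K\le1/2$.

For the other two, we use Talagrand's inequality $W_2^2\le2D$, valid for any Gaussian reference law with covariance at most $I$ [21]. Apply it to the conditional law (14) for the second estimate, and to the law of $\zeta_u$ for the third. By the chain rule, the average conditional divergence and the output divergence are both bounded by (13). The Lipschitz bounds then give the two estimates.

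With $a_u=\|B\mu_u\|_{L^2(\mathsf Q)}\le K\sqrt n$, we obtain
$$|\sqrt{J_u}-\varepsilon ua_u|\le5uK^2\varepsilon^2\sqrt n,$$
and hence
$$|J_u-\varepsilon^2u^2a_u^2|\le23\,u^2nK^3\varepsilon^3. \tag{16}$$

Let $F_u=\mathsf E_{\mathsf Q}[\sum_ig(\xi_i)\mid\zeta_u]$. This function has mean zero, is the Ornstein–Uhlenbeck evolution of $F_1$, and has gradient $uB\mu_u$. The dissipation identity for the variance gives
$$\int_0^1u^2a_u^2\,\frac{du}u=\frac12\mathsf E_{\mathsf Q}F_1^2.$$

Finally, under $\mathsf Q$, take two conditionally independent copies $s,s'$ of the input given $\zeta_1$. They are jointly proper Gaussian, with $\mathsf E\,ss'^\dagger=T$. By (4),
$$\mathsf E_{\mathsf Q}F_1^2=\sum_{i,j}\mathsf E\,g(s_i)g(s_j')=nE_{\Psi_g}(T). \tag{17}$$
Equations (15)–(17) prove (5).

Identity (17) holds for every perturbation. The map $g\mapsto F_1$ is linear, and $\|F_1\|\le\sqrt n\,\|g\|$. This proves (6). ∎

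### B. Proof of Lemma 3

We first replace a nearly Gaussian input by a constellation. Two rare, distant points absorb the excess power.

**Lemma B.1.** Let $X=X_\varepsilon$ have a computable density, and let $0<\rho'<\rho$ be computable. Given $\eta>0$, one can find a constellation $\mathcal X$ with
$$|C(X_{\mathcal X},H,\rho)-C(X,H,\rho')|\le\eta.$$

*Proof:* Put $a=\rho/\rho'>1$, and fix $\eta'>0$. We seek a constellation with two distinguished points $\pm x_0$. Write $\sqrt aX_{\mathcal X}=\tilde X+O$, where $O=\sqrt aX_{\mathcal X}$ on those two points and $O=0$ elsewhere. We require that $O$ have entropy less than $\eta'$ and that $W_2(\tilde X,X)<\eta'$.

Such a constellation exists. Approximate $X$ in $W_2$ by the uniform law on a large number $L$ of distinct rational points with zero sum. Add two rational points $\pm x_0$ with $2|x_0|^2/L$ close to $a-1$, and clear denominators. Both requirements are strict inequalities between computable numbers, so a search finds a suitable constellation.

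A precoder $P$ of power $\rho'$ corresponds to the precoder $\sqrt aP$ of power $\rho$. Put $A=(I_N\otimes H)P$, so that $\operatorname{Tr}A^\dagger A\le N\sigma_1\rho'$. We compare the output entropies for the inputs $\tilde s+o$, $\tilde s$ and $s$. Their entries are independent copies of $\tilde X+O$, $\tilde X$ and $X$, respectively.

The first two output entropies agree after conditioning on $o$. Each exceeds this common conditional entropy by a number in $[0,n\eta']$. They therefore differ by at most $n\eta'$.

For the last two, we use a Wasserstein continuity argument in the spirit of [22]. Couple the symbols independently and optimally, and use the same noise. Since $\tilde X$ and $X$ have zero mean, the outputs $y,y'$ satisfy
$$d^2:=\mathsf E|y-y'|^2\le N\sigma_1\rho'\eta'^2.$$
The Hessian formula of [1, Sec. II-C] shows that the real Hessian of $\log p_y$ is at least $-2I$. It also gives $\mathsf E|\nabla\log p_y(y)|^2\le4n$. Thus
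$$h(y')\le-\mathsf E\log p_y(y')\le h(y)+2\sqrt n\,d+d^2,$$
and the same holds with $y$ and $y'$ exchanged.

The total change in mutual information per channel use is at most
$$r\eta'+2\sqrt{r\sigma_1\rho'}\,\eta'+\sigma_1\rho'\eta'^2.$$
This bound is uniform in $N$ and $P$, so it suffices to take $\eta'$ small. ∎

Now let $\Psi=\Psi_g$ be a polynomial potential. Choose explicit $C^2$ cutoffs $0\le b_R\le1$ that are compactly supported and equal to one on $|x|\le R$. Let $q_R$ be the orthogonal projection of $g$, in $L^2(b_R\gamma)$, onto the real polynomials of degree at most two.

Then $g_R=b_R(g-q_R)$ is a regular perturbation, and a regularity constant $K$ can be computed for it. As $R\to\infty$, we have $q_R\to0$ and $g_R\to g$ in $L^2(\gamma)$. The distance $\|g-g_R\|$ is computable.

By (6), we can choose $R$ so that $\mathcal E(\Psi_{g_R},\mathbf t)$ approximates $\mathcal E(\Psi,\mathbf t)$ to any requested accuracy. By Theorem 1 at power $\rho'$, the number
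$$\frac{2\big(C_G-C(X_\varepsilon,H,\rho')\big)}{r\varepsilon^2}$$
is within $26K^3\varepsilon$ of $\mathcal E(\Psi_{g_R},\mathbf t)$, where $X_\varepsilon$ is built from $g_R$. Choose a small rational $\varepsilon$. Lemma B.1 and the assumed algorithm compute this number to any accuracy. ∎

### C. From tests to systems of matchings

A *rule set* consists of colors $[k]$, two families $\mathcal T^+,\mathcal T^-$ of subsets of $[k]$ called *types*, and a list of *relations* $(a,b,c,d)$ with $a<b$ and $c<d$.

A *configuration* is a nonempty finite set $V$ with signs $\chi_v\in\{\pm1\}$ and partial matchings $M_1,\dots,M_k$ that join only vertices of opposite signs. We view each $M_j$ as a symmetric $0/1$ matrix with at most one $1$ per row. Let $\tau_v$ be the set of colors present at $v$.

- The configuration is *exact* if $\tau_v\in\mathcal T^{\chi_v}$ for all $v$, and $M_aM_b=M_cM_d$ for every relation.
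- A vertex $v$ is *sound* if $\tau_v\in\mathcal T^{\chi_v}$ and, for every relation, all entries in row $v$ of $M_aM_b+M_bM_a+M_cM_d+M_dM_c$ are even.

**Lemma C.1.** From a test one can compute a rule set with the following properties.

1. A finite action in which all points pass yields an exact configuration.
2. Configurations with a vanishing fraction of unsound vertices yield finite actions with a vanishing fraction of failing points.

*Proof:* Fix a letter $\ell_1$. Let $\mathcal W$ be the set of prefixes of the reduced words in $\mathcal K\cup\{\ell_1\}$, including the empty word. Put $q=|\mathcal W|^2+1$, and call the elements of $[q]$ *marks*.

A *patch* $\Gamma$ is a connected rooted directed graph, with loops allowed, whose vertices are distinct marks and whose edges are labeled by letters. We require three things:

- Each vertex has at most one outgoing and one incoming edge of each label.
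- Every word of $\mathcal K\cup\{\ell_1\}$ can be read from the root, with inverse letters traversing edges backward.
- The set of words of $\mathcal K$ that return to the root belongs to $\mathcal A$.

There are finitely many patches. The $\ell_1$-edge leaving the root is the *first edge* of the patch.

The colors are the *patch colors* $(\Gamma,e)$, where $e$ is an edge of $\Gamma$, followed by the *point colors* $(\kappa,\ell,\mathrm{out})$ and $(\kappa,\ell,\mathrm{in})$, where $\kappa\in[q]$ and $\ell\in\Lambda$. The types are as follows.

- The negative *point type* $\kappa$ consists of all point colors with mark $\kappa$.
- The negative *patch type* $\Gamma$ consists of all colors $(\Gamma,e)$.
- A positive *arc type* consists of two colors $(\kappa,\ell,\mathrm{out})$ and $(\kappa',\ell,\mathrm{in})$, together with any set of colors $(\Gamma,e)$ in which $e$ is an $\ell$-edge from $\kappa$ to $\kappa'$. If $\ell=\ell_1$, at least one such $e$ must be the first edge of its patch.

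An $\ell$-edge $e$ of $\Gamma$ from $\kappa$ to $\kappa'$ has two *ends*. These are the pair of colors $((\Gamma,e),(\kappa,\ell,\mathrm{out}))$, located at $\kappa$, and the pair $((\Gamma,e),(\kappa',\ell,\mathrm{in}))$, located at $\kappa'$. For any two ends $(a,b)$ and $(c,d)$ at the same vertex of the same patch, impose the relation $(a,b,c,d)$.

*Part 1.* Suppose that all points of $\Omega$ pass. A point shares a set of the form $x\cdot\mathcal W$ with at most $|\mathcal W|^2$ other points. Hence marks can be assigned to points so that they are distinct on every such set. Reading the words of $\mathcal K\cup\{\ell_1\}$ from $x$ traces a subgraph of the graph of the action. The marks identify this subgraph with a patch $\Gamma_x$.

Take a negative vertex for each point, a positive vertex for each arc $(y,\ell)\in\Omega\times\Lambda$, and a negative vertex $p_x$ for each $x\in\Omega$. Join the arc $(y,\ell)$ to $y$ and to $y\cdot\ell$ by the corresponding out and in colors. Join it to $p_x$ by the color $(\Gamma_x,e)$ whenever it is the edge $e$ of the subgraph traced from $x$.

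An arc and a color $(\Gamma,e)$ determine $x$, because $\Gamma$ is connected and letters act by permutations. Thus each color is a matching. All types are allowed.

For an end $(a,b)$ at the vertex $\kappa$ of $\Gamma$, the nonzero rows of $M_aM_b$ are those of the $p_x$ with $\Gamma_x=\Gamma$. Each such row selects the point marked $\kappa$ in the subgraph traced from $x$. This does not depend on the end, so the configuration is exact.

*Part 2.* Degrees are at most $k$. Hence all but $o(|V|)$ vertices have only sound vertices within distance four. Each such vertex is within distance two of the set $\Omega$ of sound vertices of point type. In particular,
$$|\Omega|\ge\frac{|V|-o(|V|)}{1+k+k^2}.$$

From $x\in\Omega$, follow its out color with letter $\ell$. If the vertex reached is sound, follow its unique in color. If the endpoint lies in $\Omega$, call it $x\cdot\ell$. This partial map is injective, and we extend it arbitrarily to a permutation of $\Omega$.

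Let $x\in\Omega$ have only sound vertices within distance four. Its outgoing $\ell_1$-arc carries a color $(\Gamma,e_1)$, where $e_1$ is the first edge of $\Gamma$. This color leads to a vertex $p$ of patch type $\Gamma$.

For every end $(a,b)$ at a vertex $\kappa$ of $\Gamma$, following $a$ and then $b$ from $p$ reaches a point marked $\kappa$. Row $p$ of $M_bM_a$ is zero, since $p$ has no point color. Soundness of $p$ therefore implies that all ends at $\kappa$ reach the same point, which we call $\iota(\kappa)$.

The map $\iota$ is injective because it preserves marks. It sends the root to $x$. It also satisfies $\iota(\kappa)\cdot\ell=\iota(\kappa')$ for every $\ell$-edge from $\kappa$ to $\kappa'$. Thus a word of $\mathcal K$ fixes $x$ exactly when it returns to the root of $\Gamma$, and $x$ passes. ∎

### D. From systems of matchings to orthogonal matrices

Given a rule set, consider the functions
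$$h(\theta)=\sum_{B\subset[k]}\alpha_B\prod_{j\in B}\sin\theta_j\prod_{j\in B'}\cos\theta_j, \tag{18}$$
where $\alpha_B\in\{0,\pm1\}$ and each $B'\subset[k]\setminus B$ may depend on $B$. Write $\tau(h)$ for the set $B'$ attached to $B=\emptyset$. For $a\ne b$, we have
$$h(0)=\alpha_\emptyset,\qquad\partial_jh(0)=\alpha_{\{j\}},\qquad\partial_a\partial_bh(0)=\alpha_{\{a,b\}},\qquad\partial_j^2h(0)=-\alpha_\emptyset\mathbf 1\{j\in\tau(h)\}.$$
Let $\mathcal H$ be the finite set of functions (18) that satisfy:

- (i) if $\alpha_\emptyset\ne0$, then $\tau(h)\in\mathcal T^{\alpha_\emptyset}$;
- (ii) $\alpha_{\{j\}}\in\{0,1\}$ for all $j$;
- (iii) $\alpha_{\{a,b\}}\equiv\alpha_{\{c,d\}}\pmod2$ for every relation $(a,b,c,d)$.

**Lemma D.1.**

1. An exact configuration yields a matrix with entries in $\mathcal H$ that is orthogonal for all $\theta$.
2. A sequence of matrices as in part 2 of Lemma 2 yields configurations with a vanishing fraction of unsound vertices.

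*Proof of part 1:* Let $Z=\operatorname{Diag}(\chi_v)$. Since $M_j$ joins opposite signs, $M_jZ$ is antisymmetric and its square is $-M_j^2$. Hence
$$R_j=I+(\cos\theta_j-1)M_j^2+\sin\theta_j\,M_jZ$$
is orthogonal, and so is $U=R_1\cdots R_kZ$.

An entry of $U$ is a sum over walks that, at step $j$, either stay in place or follow the color $j$. A walk from a given vertex is determined by the set $B$ of steps at which it moves. Thus each entry has the form (18).

The walk that never moves gives $\alpha_\emptyset=\chi_v$ and $\tau(U_{vv})=\tau_v$ on the diagonal. Off the diagonal, $\alpha_\emptyset=0$. Moreover,
$$\partial_jU(0)=M_j,\qquad\partial_a\partial_bU(0)=M_aZM_b\equiv M_aM_b\pmod2\quad(a<b).$$
Conditions (i)–(iii) follow.

*Proof of part 2:* Call an index $v$ *good* if row $v$ of $UU^{\mathsf T}-I$ vanishes identically. All but $o(n)$ indices are good.

The good rows of $U(0)$ are orthonormal integer vectors. They are therefore signed coordinate vectors with distinct supports. Permute the columns, which does not change $UU^{\mathsf T}$, so that each good row $v$ has its nonzero entry at $(v,v)$. Call that entry $\chi_v$. By (i), $\tau(U_{vv})\in\mathcal T^{\chi_v}$.

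Write $U_j=\partial_jU(0)$ and $U_{ab}=\partial_a\partial_bU(0)$. For good $v,w$ and $a\ne b$, differentiating $(UU^{\mathsf T})(v,w)=\mathbf 1\{v=w\}$ at zero gives
$$U_j(v,w)\chi_w+\chi_vU_j(w,v)=0, \tag{19}$$
$$\sum_xU_j(v,x)^2=\mathbf 1\{j\in\tau(U_{vv})\}, \tag{20}$$
$$U_{ab}(v,w)\chi_w+\chi_vU_{ab}(w,v)+\big(U_aU_b^{\mathsf T}+U_bU_a^{\mathsf T}\big)(v,w)=0. \tag{21}$$
In (20), $U_{vv}$ denotes the diagonal entry of $U(\theta)$.

Set $M_j(v,w)=U_j(v,w)$ when both indices are good, and $M_j(v,w)=0$ otherwise. Give the remaining indices arbitrary signs. By (ii) and (19), $M_j$ is a symmetric $0/1$ matrix that joins only opposite signs. By (20), it has at most one $1$ per row. We thus have a configuration.

Suppose that $v$ is good and that every nonzero entry of row $v$ of $U$ lies in a column with a good index. The bound on the number of nonzero entries per column shows that this excludes only $o(n)$ indices. By (20), $\tau_v=\tau(U_{vv})$, which is an allowed type.

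For good $w$, reducing (21) modulo two gives
$$(M_aM_b+M_bM_a)(v,w)\equiv U_{ab}(v,w)+U_{ab}(w,v)\pmod2.$$
For each relation $(a,b,c,d)$, condition (iii) shows that the right side is unchanged modulo two when $(a,b)$ is replaced by $(c,d)$. If $w$ is not good, all the products of matchings vanish at $(v,w)$. Hence $v$ is sound. ∎
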